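\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\BCLE}{\mathrm{BCLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CR}{\mathrm{CR}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{state}[theo]{Statement}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[CLE percolation with several colors]{CLE percolation with several colors and the exponent of Potts domain wall networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

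\begin{abstract}
Color the clusters of a conformal loop ensemble $\CLE_{\kappa'}$, $\kappa'\in(4,8)$, independently with $k$ colors. When $k\ge3$, the walls between different colors branch and form networks. These are the continuum versions of the domain walls of the Potts model and, more generally, of the flow clusters of Zhang, Michel, El\c{c}i and Deng, whose exact fractal dimension was left as an open question.

We compute the joint law of the color and the conformal radius of the outermost monochromatic circuit around a point. This gives the one-arm exponent of the networks, with up-to-constants estimates, for all $\kappa'$, all $k$ and all color probabilities. For the three-state Potts model, the corresponding dimension is the transcendental number $1.66688\ldots$. As $k\to\infty$, our equation becomes the equation for the backbone exponent.

The starting point is the relation between the coloring probability and the law of CLE percolation interfaces that Miller, Sheffield and Werner obtained from Liouville quantum gravity.
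\end{abstract}

\maketitle

\section{Introduction}

Our results concern conformal loop ensembles, but the question comes from a lattice model, so we describe that case first.

\subsection{An exponent for the three-state Potts model}

Consider the critical three-state Potts model with free boundary conditions on an approximation of the unit disk $\D$ by the lattice $\delta\Z^2$. Draw the dual edge between any two neighbors whose spins differ. For the Ising model, these domain walls would decompose into loops. With three spin values they can branch, and their connected components are much larger than a single interface.

Let $E_\delta(\eps)$ be the event that a path of walls joins the disk $\eps\D$ to the boundary. By planar duality, this says that no circuit of equal spins surrounds $\eps\D$.

\begin{state}\label{st:potts}
Assume that the loops of the critical FK$_3$ model converge to $\CLE_{24/5}$. Then the lower and upper limits of $\p[E_\delta(\eps)]$ as $\delta\to0$ lie between two positive constants times $\eps^{x}$, where
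\[
x=\frac{15}{4\pi^2}\Big(\arccos\frac c2\Big)^2-\frac1{60}=0.33311\ldots
\]
and $c$ is the real root of $c^3+2c^2-c-3$.
\end{state}

Some comments are in order.
\begin{enumerate}
\item The corresponding dimension $2-x=1.66688\ldots$ is very close to $5/3$. We will see that it is transcendental.
\item The same question can be asked when the clusters of a critical FK$_q$ model are colored uniformly with $k$ colors, where $k$ need not equal $q$. The color differences then form a uniformly chosen $\Z/k\Z$-valued flow on the dual configuration, and the walls are the support of this flow. Zhang, Michel, El\c{c}i and Deng \cite{ZMED} introduced this family of flow clusters. It contains the backbone of FK clusters as the limit $k\to\infty$, and they point out that the exact dimensions in the plane are not known. The backbone exponent has since been found by Nolin, Qian, Sun and Zhuang \cite{NQSZ}, and $k=2$ corresponds to a single $\SLE$ curve. To our knowledge, no exact value had been derived or conjectured for $3\le k<\infty$.
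\item The convergence assumption is known for $q=2$ \cite{Smi,KS}. Convergence of the interfaces and of the whole-plane loops for all $q\in[1,4]$ has recently been announced in \cite{OAI}. Our theorems about CLE do not depend on this.
\item The exponent $x$ is not one of the Potts domain wall exponents predicted by Dubail, Jacobsen and Saleur \cite{DJS}. Those describe a given number of spin clusters crossing an annulus, whereas $E_\delta(\eps)$ typically holds without any spin cluster crossing.
\end{enumerate}

\subsection{The general formula}

Throughout the paper, $\kappa'\in(4,8)$ and
\begin{equation}\label{eq:param}
\kappa=\frac{16}{\kappa'},\qquad \omega=\frac{4\pi}{\kappa'}\in\Big(\frac\pi2,\pi\Big),\qquad \nu=\frac\pi\omega\in(1,2).
\end{equation}
The corresponding FK parameter is $q=4\cos^2\omega$.

Take a nested $\CLE_{\kappa'}$ in $\D$. Each of its FK clusters independently receives the color $i\in\{1,\dots,k\}$ with probability $p_i>0$, where $k\ge2$ and $\sum_i p_i=1$. Touching FK clusters of the same color are merged into \emph{spin clusters} (see Section~\ref{S2}). We will check that among the spin clusters that surround the origin there is an outermost one. Let $J$ be its color, let $\CL$ be its outer boundary, and let $R$ be the conformal radius of the interior of $\CL$ seen from the origin.

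For $p\in(0,1)$, let $\alpha(p)$ be the unique number in $(\nu-1,1)$ such that
\begin{equation}\label{eq:alpha}
\cot\big(\alpha(p)\,\omega\big)=(1-2p)\cot\omega .
\end{equation}
We write $\alpha_i=\alpha(p_i)$ and
\begin{equation}\label{eq:Delta}
\Delta(\theta)=\sum_{i=1}^k\cot(\alpha_i\theta)-(k-2)\cot\theta .
\end{equation}
Summing \eqref{eq:alpha} over the colors shows that $\Delta(\omega)=0$. Finally, we set
\begin{equation}\label{eq:theta}
C=\frac{\sin\omega}{\sin(\pi(\nu-1))},\qquad \theta=\theta(\lambda)=\sqrt{(\pi-\omega)^2-2\pi\omega\lambda}.
\end{equation}
All our Laplace transforms are even in $\theta$, so the choice of square root does not matter.

\begin{theo}[The outermost monochromatic circuit]\label{thm:law}
For each color $i$ and each $\lambda\ge0$,
\[
\E\big[R^\lambda 1_{J=i}\big]=C\,\frac{\sin(\pi\alpha_i)}{\sin(\alpha_i\omega)}\cdot\frac{\sin(\nu\theta)}{\sin\theta\,\sin(\alpha_i\theta)\,\Delta(\theta)} .
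\]
\end{theo}

Let $\CA_\eps$ be the event that no spin cluster surrounds the closed disk of radius $\eps$ about the origin.

\begin{theo}[The exponent of the wall network]\label{thm:exp}
Suppose that $k\ge3$. Counted with multiplicity, $\Delta$ has exactly two zeros in $(0,\pi)$. One is $\omega$, and the other one, $\theta_*$, lies in $(\pi/2,\pi)$. There are constants $c_1,c_2>0$ such that for all $\eps\in(0,1)$,
\[
c_1\eps^x\le\p[\CA_\eps]\le c_2\eps^x,\qquad\text{where}\qquad x=\frac{\theta_*^2-(\pi-\omega)^2}{2\pi\omega}.
\]
When $k=2$, the same estimate holds with $\theta_*=\pi$, that is, with $x=1-\kappa/8$.
\end{theo}

When the colors are equally likely, the equation for $\theta_*$ is simply
\[
\frac{\cot(\alpha\theta)}{\cot\theta}=1-\frac2k,
\]
where $\alpha$ is fixed by requiring that $\theta=\omega$ be a solution too. Here are some values of $2-x$. The outer columns were known before.
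\[
\begin{array}{c|ccc}
 & k=2 & k=3 & k\to\infty\\ \hline
q=1 & 4/3 & 1.472 & 1.643\\
q=2 & 11/8 & 1.566 & 1.732\\
q=3 & 17/12 & 1.667 & 1.794
\end{array}
\]

Let us be precise about the word ``dimension''. The continuum wall network attached to the boundary is the set of points surrounded by no spin cluster. By Theorem~\ref{thm:exp} and conformal invariance, the expected area of its $\eps$-neighborhood, within any fixed closed disk in $\D$, is of order $\eps^x$. This is the sense in which we show that its dimension is $2-x$. We do not prove the almost sure lower bound for the Hausdorff dimension. On the lattice, we let $\delta\to0$ before $\eps\to0$, and we do not prove the quasi-multiplicativity needed to take $\eps$ of the order of $\delta$.

\subsection{One color at a time}

For two colors, the model is well understood. Miller, Sheffield and Werner described its interfaces by boundary conformal loop ensembles $\BCLE_\kappa(\rho)$ in \cite{MSW17}. In \cite{MSW21}, they determined $\rho$ by exploring the colored CLE on a Liouville quantum gravity surface. The boundary lengths then evolve as stable L\'evy processes whose upward jump rates are linear in the coloring probability, and fluctuation theory turns these rates into a value of $\rho$. In our variables, the outcome is \eqref{eq:alpha}.

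Building on this, K\"ohler-Schindler and Lehmkuehler \cite{KL} found the polychromatic arm exponents for two colors. Liu, Sun, Yu and Zhuang \cite{LSYZ} computed the conformal radii of BCLE loops and deduced the one-arm exponent, that is, the cost of forbidding circuits of \emph{one} given color. Their paper and \cite{NQSZ} are the closest to the present one, and their conformal radius formulas are an essential input for us.

The new difficulty is that the circuits of all $k$ colors are forbidden at once. After exploring an interface between color $1$ and the other colors, one faces a boundary made of FK clusters of the colors $2,\dots,k$. Later circuits can use these clusters, so the exploration has to remember infinitely much information.

We get around this by never exploring several colors together. Let $\CL_i$ be the outer boundary of the outermost spin cluster of color $i$ around the origin. Its law is a two-color question. Inside $\CL_j$, all FK clusters that touch the boundary have color $j$, so they are of no use to any other color. If $\CL_j$ is the outermost of the $k$ loops, the search for each other $\CL_i$ therefore starts afresh inside it. This gives $k$ linear equations for the $k$ unknowns of Theorem~\ref{thm:law}. The same first-entrance device is classical for races between patterns in coin tossing \cite{Li,GO}. Because the right-hand side of \eqref{eq:alpha} is affine in $p$, the sum over colors in the solution collapses to \eqref{eq:Delta}.

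\subsection*{Outline}
\begin{itemize}
\item Section~\ref{S2} states the results about two colors that we use.
\item Section~\ref{S3} treats the case where only one color is forbidden.
\item Section~\ref{S4} treats any set of colors and proves Theorem~\ref{thm:law}.
\item Section~\ref{S5} proves Theorem~\ref{thm:exp} and returns to lattice models.
\end{itemize}

\section{CLE percolation preliminaries}\label{S2}

\subsection{FK clusters and spin clusters}

Consider a nested $\CLE_{\kappa'}$ \cite{She} in a simply connected domain $\Omega$, and give level $1$ to its outermost loops. Each loop of odd level bounds an \emph{FK cluster}: the closure of the set of points surrounded by this loop and by no loop of the next level. We call the ensemble, with its FK clusters colored independently according to $(p_i)$, a \emph{free colored CLE} in $\Omega$.

Let $S$ be a set of colors. An \emph{$S$-chain} is a finite sequence of FK clusters with colors in $S$, each intersecting the next. An \emph{$S$-cluster} is the closure of the union of a maximal family of FK clusters connected by $S$-chains. The spin clusters of color $i$ are the $\{i\}$-clusters.

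We use two standard properties of $\CLE_{\kappa'}$. The bounded components of the complement of a loop are Jordan domains, and almost surely no point lies on three distinct loops. The second property is the CLE form of the absence of triple points for $\SLE_{\kappa'}$ when $\kappa'<8$, see \cite{MW}.

We write $\CR(\Omega)$ for the conformal radius of $\Omega$ seen from $0$. For a loop $\ell$, $\CR(\ell)$ is the conformal radius of the component of its complement that contains $0$.

\subsection{The decomposition for two colors}

A boundary conformal loop ensemble divides a domain into \emph{true} and \emph{false} loops, and a given point is almost surely surrounded by exactly one of them. We refer to \cite{MSW17} for the definition, since we only need the statements below.

By \cite[Theorem 1.3]{MSW21}, the parameter $\rho=\rho(p)\in(-2,\kappa-4)$ that corresponds to the coloring probability $p$ is given by
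\[
p=\frac{\sin(\pi(\rho+2)/2)}{\sin(\pi(\rho+2)/2)+\sin(\pi(\kappa-4-\rho)/2)} .
\]
Put $\rho+2=\kappa(1-\alpha)/2$. The numerator becomes $\sin((1-\alpha)\omega)$ and the denominator becomes $-2\cos\omega\sin(\alpha\omega)$. Hence
\begin{equation}\label{eq:p}
\frac{\sin((1-\alpha)\omega)}{\sin(\alpha\omega)}=-2p\cos\omega ,
\end{equation}
which is equivalent to \eqref{eq:alpha}. Note that $\alpha(1-p)=\nu-\alpha(p)$. We also set
\[
\rho'(p)=-\frac{\kappa'}4\big(\rho(1-p)+2\big)=2\big(\nu-\alpha(p)-1\big).
\]

The following is \cite[Theorem 7.2]{MSW17} with this value of $\rho$. See also \cite[Section 2]{KL} and \cite[Section 2.1]{LSYZ} for the nested form.

\begin{prop}\label{prop:decomp}
Consider a free colored CLE in $\Omega$, and a set $S$ of colors with total probability $p\in(0,1)$.
\begin{enumerate}[(i)]
\item The outer boundaries of the $S$-clusters and of the $S^c$-clusters that touch $\partial\Omega$ are simple loops with disjoint interiors. We call them $S$-loops and $S^c$-loops. They are respectively the false and the true loops of a $\BCLE_\kappa(\rho(p))$. Every FK cluster lies in the closed interior of one of them.
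\item Given these loops, the configurations inside them are independent. Inside an $S$-loop $\ell$, the outermost CLE loops that touch $\ell$ are the true loops of a $\BCLE_{\kappa'}(\rho'(p))$, and their FK clusters have colors in $S$.
\item Given also these true loops, each component inside a false loop of this $\BCLE_{\kappa'}$ contains an independent free colored CLE. Each component inside a true loop contains an independent $\CLE_{\kappa'}$, whose outermost loops have level $2$. Given these, each component inside one of them contains an independent free colored CLE.
\end{enumerate}
The same holds for $S^c$-loops, with $1-p$ in place of $p$.
\end{prop}

The cited statement only distinguishes between $S$ and $S^c$. The version above follows because, given the loops and this coarser coloring, the actual colors of the FK clusters are chosen independently within $S$ or $S^c$.

We call the domains in (iii) that contain a free colored CLE the \emph{cells} of $\ell$. They are Jordan domains. When $\ell$ surrounds the origin, $\Omega(\ell)$ denotes the cell that contains the origin.

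\begin{lemm}\label{lem:cells}
Let $\ell$ be an $S$-loop and let $i\notin S$. No FK cluster of color $i$ inside $\ell$ touches $\ell$, and two such clusters in different cells are disjoint. Consequently, the spin clusters of color $i$ inside $\ell$ are exactly those of the free colored CLEs in the cells, and no $\{i\}$-chain crosses $\ell$.
\end{lemm}

\begin{proof}
The FK clusters bounded by the true loops in (ii) have colors in $S$, so an FK cluster of color $i$ inside $\ell$ belongs to a cell. Suppose that it touches $\ell$. If its outer loop is outermost, it is one of the true loops, which is impossible. Otherwise the contact point lies on three nested loops, which is impossible too.

Now suppose that two FK clusters of color $i$ in different cells share a point $z$. Then $z$ is on the boundary of both cells, and so on the outer loops of both clusters. The boundary of a cell consists of points of $\ell$, of the true loops in (ii), and of the level $2$ loops in (iii). Since $z\notin\ell$, it lies on a third loop, which is a contradiction.
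\end{proof}

\subsection{Conformal radii}

Take $\Omega=\D$ in Proposition~\ref{prop:decomp}, and write $\alpha=\alpha(p)$ and $\theta=\theta(\lambda)$ with $\lambda\ge0$. We need four Laplace transforms. The first three are Theorems 1.6 and 1.8 of \cite{LSYZ}, with $\rho(p)$ and $\rho'(p)$ substituted for $\rho$ and $\rho'$ (the variable $\theta'$ of that paper equals $\nu\theta$). The last one is due to Schramm, Sheffield and Wilson \cite{SSW}.

Let $\ell$ be the loop in (i) that surrounds the origin. Then
\begin{equation}\label{eq:a}
a(p):=\E\big[\CR(\ell)^\lambda 1_{\ell\text{ is an $S$-loop}}\big]=C\,\frac{\sin(\pi\alpha)}{\sin(\alpha\omega)}\cdot\frac{\sin((\nu-\alpha)\theta)}{\sin\theta}.
\end{equation}
Let $\ell'$ be the loop that surrounds the origin in a $\BCLE_{\kappa'}(\rho'(p))$ in $\D$. Then
\begin{align}
t(p)&:=\E\big[\CR(\ell')^\lambda 1_{\ell'\text{ is true}}\big]=\frac1C\,\frac{\sin((1-\alpha)\omega)}{\sin(\pi\alpha)}\cdot\frac{\sin(\alpha\theta)}{\sin(\nu\theta)},\label{eq:t}\\
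f(p)&:=\E\big[\CR(\ell')^\lambda 1_{\ell'\text{ is false}}\big]=\frac1C\,\frac{\sin(\alpha\omega)}{\sin(\pi\alpha)}\cdot\frac{\sin((1-\alpha)\theta)}{\sin(\nu\theta)}.\label{eq:f}
\end{align}
Let $\ell''$ be the outermost loop that surrounds the origin in a $\CLE_{\kappa'}$ in $\D$. Then
\begin{equation}\label{eq:ssw}
\E\big[\CR(\ell'')^\lambda\big]=-\frac{\cos\omega}{\cos\theta}.
\end{equation}

Suppose that $\ell$ is an $S$-loop around the origin. By Proposition~\ref{prop:decomp} and conformal invariance, the ratio $\CR(\Omega(\ell))/\CR(\ell)$ is independent of $\ell$ and of the colored configuration outside $\ell$. Its moment of order $\lambda$ is
\begin{equation}\label{eq:g}
g(p):=f(p)-t(p)\,\frac{\cos\omega}{\cos\theta}.
\end{equation}

\section{The case of one color}\label{S3}

We begin with the loop $\CL_j$ for a single color $j$. The iteration in this section is the one used in \cite{LSYZ}. We go through it because we need the Markov property at the end of it, and a convenient form of the answer.

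We write $a_j=a(p_j)$, $g_j=g(p_j)$, $\bar a_j=a(1-p_j)$ and $\bar g_j=g(1-p_j)$.

\begin{prop}\label{prop:one}
Almost surely, there is an outermost spin cluster of color $j$ that surrounds the origin. Its outer boundary $\CL_j$ is a simple loop, and for $\lambda\ge0$,
\begin{equation}\label{eq:h}
h_j:=\E\big[\CR(\CL_j)^\lambda\big]=\frac{a_j}{1-\bar a_j\bar g_j}.
\end{equation}
Given $\CL_j$ and all the colored FK clusters outside it, the configuration inside $\CL_j$ is distributed as in Proposition~\ref{prop:decomp}(ii)--(iii) with $S=\{j\}$.
\end{prop}

\begin{proof}
Let $S=\{j\}$ and $\Omega_0=\D$. Given a domain $\Omega_n$ that contains a free colored CLE, apply Proposition~\ref{prop:decomp}(i) in $\Omega_n$, and let $\ell_n$ be the loop that surrounds the origin. If it is an $S$-loop, we stop. Otherwise we set $\Omega_{n+1}=\Omega(\ell_n)$. The steps are independent up to conformal maps, so we stop after a geometric number of them.

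Suppose that we do not stop at step $n$. A spin cluster of color $j$ in $\Omega_n$ lies inside one of the loops of the decomposition. If this loop is not $\ell_n$, the cluster does not surround the origin. If it is $\ell_n$, then by Lemma~\ref{lem:cells} (applied to $S^c$) the cluster is a spin cluster of one of the cells. It can then surround the origin only if that cell is $\Omega_{n+1}$. Lemma~\ref{lem:cells} also shows that the spin clusters of color $j$ of $\Omega_{n+1}$ are spin clusters of the whole configuration. So the loop at which we stop is $\CL_j$.

Conformal radii multiply along the iteration, so $h_j=\sum_{n\ge0}(\bar a_j\bar g_j)^na_j$. The last assertion follows from the conditional independence in Proposition~\ref{prop:decomp}, applied at each step.
\end{proof}

The next computation is where the precise form of \eqref{eq:alpha} is used. Define
\[
c_j=\cot(\alpha_j\theta),\qquad \bar c_j=\cot((\nu-\alpha_j)\theta),\qquad m=\frac{\cos^2\omega}{\sin\theta\cos\theta}.
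\]

\begin{lemm}\label{lem:trig}
One has
\begin{equation}\label{eq:trig}
a_jg_j=\frac{c_j-\cot\theta+2p_jm}{c_j+\bar c_j},\qquad 1-a_jg_j-\bar a_j\bar g_j=\frac{2(\cot\theta-m)}{c_j+\bar c_j}.
\end{equation}
\end{lemm}

\begin{proof}
We drop the index $j$. By \eqref{eq:t}, \eqref{eq:f}, \eqref{eq:g} and \eqref{eq:p},
\[
g=\frac1C\,\frac{\sin(\alpha\omega)}{\sin(\pi\alpha)\sin(\nu\theta)}\left(\sin((1-\alpha)\theta)+2p\cos^2\omega\,\frac{\sin(\alpha\theta)}{\cos\theta}\right).
\]
Multiplying by \eqref{eq:a} gives
\[
ag=\frac{\sin(\alpha\theta)\sin((\nu-\alpha)\theta)}{\sin(\nu\theta)}\left(\frac{\sin((1-\alpha)\theta)}{\sin\theta\sin(\alpha\theta)}+2pm\right).
\]
The first factor is $1/(c+\bar c)$, and the first term in the parentheses is $c-\cot\theta$. This is the first identity. Replacing $p$ by $1-p$ exchanges $c$ and $\bar c$, so
\[
\bar a\bar g=\frac{\bar c-\cot\theta+2(1-p)m}{c+\bar c}.
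\]
The second identity follows.
\end{proof}

\section{Results for several colors}\label{S4}

\subsection{Main statement}

We first check that the loops of different colors can be ordered. Let $O_i$ be the interior of $\CL_i$.

\begin{lemm}\label{lem:nested}
Let $i\ne j$. Almost surely, exactly one of the following holds.
\begin{enumerate}[(i)]
\item Some spin cluster of color $i$ outside $O_j$ surrounds the origin, and $O_j\subsetneq O_i$.
\item No such cluster exists, and $\CL_i$ is the outer boundary of the outermost spin cluster of color $i$ around the origin for the free colored CLE in $\Omega(\CL_j)$. In this case $O_i\subsetneq O_j$.
\end{enumerate}
Which case holds is determined by $\CL_j$ and the colored FK clusters outside it.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:cells}, no $\{i\}$-chain crosses $\CL_j$. So each spin cluster of color $i$ is either disjoint from $O_j$ or a spin cluster of one of the cells of $\CL_j$. Those of the first kind are determined by the configuration outside $\CL_j$.

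If one of them surrounds the origin, then it surrounds the connected set $O_j$, so $O_j\subset O_i$. The inclusion is strict because this cluster has FK clusters in $O_i\setminus O_j$. Otherwise, the spin clusters of color $i$ that surround the origin all belong to the cell $\Omega(\CL_j)$, which is strictly contained in $O_j$.
\end{proof}

For a non-empty set $I$ of colors, there is therefore a unique $J_I\in I$ such that $\CL_{J_I}$ is the outermost of the loops $(\CL_i)_{i\in I}$. For $i\in I$, we set
\[
F_i=\E\big[\CR(\CL_i)^\lambda 1_{J_I=i}\big].
\]
We also write $p_I=\sum_{i\in I}p_i$ and
\[
\Delta_I(\theta)=\sum_{i\in I}\cot(\alpha_i\theta)-(|I|-2)\cot\theta-2(1-p_I)\,\frac{\cos^2\omega}{\sin\theta\cos\theta}.
\]
Theorem~\ref{thm:law} is the case $I=\{1,\dots,k\}$ of the following result.

\begin{theo}\label{thm:general}
For all $i\in I$ and $\lambda\ge0$,
\[
F_i=C\,\frac{\sin(\pi\alpha_i)}{\sin(\alpha_i\omega)}\cdot\frac{\sin(\nu\theta)}{\sin\theta\,\sin(\alpha_i\theta)\,\Delta_I(\theta)} .
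\]
\end{theo}

\subsection{The first-entrance equations}

\begin{prop}\label{prop:system}
For all $i\in I$ and $\lambda\ge0$,
\begin{equation}\label{eq:system}
h_i=F_i+\sum_{j\in I\setminus\{i\}}F_j\,g_j\,h_i .
\end{equation}
\end{prop}

\begin{proof}
We split $h_i=\E[\CR(\CL_i)^\lambda]$ according to the value of $J_I$. The event $\{J_I=i\}$ contributes $F_i$.

Now fix $j\in I\setminus\{i\}$, and let $\mathcal G_j$ be the $\sigma$-algebra generated by $\CL_j$ and the colored FK clusters outside it. By Lemma~\ref{lem:nested}, the event $\{J_I=j\}$ belongs to $\mathcal G_j$.

Let $\widetilde\CL_i$ be the outer boundary of the outermost spin cluster of color $i$ around the origin for the free colored CLE in $\Omega(\CL_j)$. On the event $\{J_I=j\}$, Lemma~\ref{lem:nested} gives $\CL_i=\widetilde\CL_i$, so that
\[
\CR(\CL_i)=\CR(\CL_j)\cdot\frac{\CR(\Omega(\CL_j))}{\CR(\CL_j)}\cdot\frac{\CR(\widetilde\CL_i)}{\CR(\Omega(\CL_j))}.
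\]
By Proposition~\ref{prop:one}, the second factor is independent of $\mathcal G_j$, and its moment of order $\lambda$ is $g_j$. Given $\mathcal G_j$ and $\Omega(\CL_j)$, the configuration in $\Omega(\CL_j)$ is a free colored CLE. By conformal invariance, the third factor is thus independent of $\mathcal G_j$ and of the second one, and its moment of order $\lambda$ is $h_i$. So the event $\{J_I=j\}$ contributes $F_jg_jh_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

By analytic continuation, it suffices to consider small $\lambda>0$. Then $\theta\in(0,\pi-\omega)$, and all the $h_i$ and $g_i$ lie in $(0,1)$.

Let $Z=\sum_{j\in I}F_jg_j$. Equation \eqref{eq:system} reads $h_i=F_i+h_i(Z-F_ig_i)$, that is,
\[
F_i=(1-Z)\,\frac{h_i}{1-h_ig_i}.
\]
We multiply by $g_i$ and sum over $i\in I$ to get
\[
\frac1{1-Z}=1+\sum_{i\in I}\frac{h_ig_i}{1-h_ig_i}.
\]
By \eqref{eq:h} and Lemma~\ref{lem:trig},
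\[
\frac{h_i}{1-h_ig_i}=\frac{a_i}{1-a_ig_i-\bar a_i\bar g_i}=\frac{a_i(c_i+\bar c_i)}{2(\cot\theta-m)},
\qquad
\frac{h_ig_i}{1-h_ig_i}=\frac{c_i-\cot\theta+2p_im}{2(\cot\theta-m)}.
\]
The denominator is positive and does not depend on the color. Summing the second expression gives
\[
\frac1{1-Z}=\frac{\Delta_I(\theta)}{2(\cot\theta-m)},\qquad\text{and hence}\qquad F_i=\frac{a_i(c_i+\bar c_i)}{\Delta_I(\theta)}.
\]
It remains to insert \eqref{eq:a} and the identity
\[
c_i+\bar c_i=\frac{\sin(\nu\theta)}{\sin(\alpha_i\theta)\sin((\nu-\alpha_i)\theta)}. \qquad\qed
\]

\begin{rema}
At $\lambda=0$, Theorem~\ref{thm:law} gives the law of the color of the outermost circuit:
\[
\p[J=i]=\frac{\cot(\alpha_i\omega)+\cot(\alpha_i(\pi-\omega))}{\Delta(\pi-\omega)}.
\]
These numbers add up to $1$ because $\Delta(\omega)=0$.

As a second check, take the three-state Potts model and a single color $I=\{1\}$. Then $\omega=5\pi/6$, $\alpha_1=4/5$ and $\Delta_I(\theta)=\cot(4\theta/5)-\tan\theta$. The first positive zero is $\theta=5\pi/18$, which corresponds to $\lambda=-4/135$. This is the bichromatic one-arm exponent of \cite[Corollary 1.4]{LSYZ}.
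\end{rema}

\section{The exponent and consequences}\label{S5}

\subsection{The zeros of $\Delta$}

Suppose that $k\ge3$. For $|\theta|<\pi$, one has $\theta\cot\theta=1-\sum_{n\ge1}b_n\theta^{2n}$ with $b_n=2\zeta(2n)/\pi^{2n}>0$. Therefore
\[
\theta\,\Delta(\theta)=\Big(\sum_i\frac1{\alpha_i}-k+2\Big)+\sum_{n\ge1}b_n\Big(k-2-\sum_i\alpha_i^{2n-1}\Big)\theta^{2n}.
\]
Since each $\alpha_i$ lies in $(0,1)$, the constant term is positive and $k-2-\sum_i\alpha_i^{2n-1}$ increases with $n$. So the coefficients change sign at most twice. By Descartes' rule of signs for power series \cite[Part V, Chapter 1]{PS}, $\Delta$ has at most two zeros in $(0,\pi)$, counted with multiplicity.

On the other hand, $\Delta$ tends to $+\infty$ at both ends of $(0,\pi)$, so the number of zeros is even. As $\Delta(\omega)=0$, there are exactly two. Finally, for $\theta\le\pi/2$ we have $\cot(\alpha_i\theta)>\cot\theta\ge0$, and so $\Delta(\theta)>0$. This shows that $\theta_*>\pi/2$. In particular $\theta_*>\pi-\omega$, so $x>0$.

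\subsection{Proof of Theorem~\ref{thm:exp}}

Let $T=-\log R\ge0$. By Theorem~\ref{thm:law}, $\E[e^{-\lambda T}]$ agrees for $\lambda\ge0$ with the meromorphic function
\[
\Phi(\lambda)=C\,\frac{\sin(\nu\theta)}{\sin\theta\,\Delta(\theta)}\sum_{i=1}^k\frac{\sin(\pi\alpha_i)}{\sin(\alpha_i\omega)\sin(\alpha_i\theta)} .
\]

\emph{The first real pole.} For $\theta\in(0,\pi]$, the sum is positive and finite. The factor $\sin(\nu\theta)$ has exactly one zero there, which is simple and located at $\omega$.

When $k\ge3$, this zero cancels one of the two zeros of $\Delta$. So $\Phi$ is regular on the real half-line $(-x,\infty)$ and has a simple pole at $-x$. This remains true when $\theta_*=\omega$, as the zero of $\Delta$ is then double. When $k=2$, we have $\alpha_1+\alpha_2=\nu$, so that $\Delta(\theta)=\sin(\nu\theta)/(\sin(\alpha_1\theta)\sin(\alpha_2\theta))$. The same conclusion then holds with $\theta_*=\pi$.

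The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II]{Wid}. It follows that $\E[e^{-\lambda T}]=\Phi(\lambda)$ whenever $\mathrm{Re}\,\lambda>-x$. The bound $|\Phi(\lambda)|\le\Phi(\mathrm{Re}\,\lambda)$ then shows that all poles on the line $\mathrm{Re}\,\lambda=-x$ are simple.

\emph{Decay in vertical strips.} Let $|\mathrm{Im}\,\lambda|\to\infty$ with $\mathrm{Re}\,\lambda$ bounded. Then $|\mathrm{Im}\,\theta|$ is of order $|\mathrm{Im}\,\lambda|^{1/2}$, and $|\Delta(\theta)|\to2$. Hence
\[
|\Phi(\lambda)|=O\Big(\sum_ie^{-(1+\alpha_i-\nu)|\mathrm{Im}\,\theta|}\Big).
\]
Since $\alpha_i>\nu-1$, this decays faster than any power of $|\mathrm{Im}\,\lambda|$. In particular, each vertical strip contains finitely many poles.

\emph{The tail of $T$.} By Laplace inversion, $T$ has a continuous density $\varphi$. We move the contour to the line $\mathrm{Re}\,\lambda=-x-\eta$, where $\eta>0$ is so small that the only poles crossed have real part $-x$. This gives
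\[
e^{xs}\varphi(s)=P(s)+O(e^{-\eta s}).
\]
Here $P$ is a trigonometric polynomial whose constant term $P_0>0$ is the residue of $\Phi$ at $-x$. As $P$ is bounded, $\p[T\ge s]=O(e^{-xs})$. Conversely, since $\varphi\ge0$, for all $s,L\ge0$ we have
\[
\p[T\ge s]\ge e^{-x(s+L)}\int_s^{s+L}e^{xu}\varphi(u)\,du\ge e^{-x(s+L)}\big(P_0L-O(1)\big),\]
where the $O(1)$ term is uniform in $s$ and $L$. Fixing $L$ large shows that $\p[R\le\eps]$ is of order $\eps^x$.

To conclude, every spin cluster that surrounds the origin has its outer boundary in the closed interior of $\CL$. So $\CA_\eps=\{\mathrm{dist}(0,\CL)\le\eps\}$. By Koebe's theorem and the Schwarz lemma,
\[
\{R\le\eps\}\subset\CA_\eps\subset\{R\le4\eps\}. \qquad\qed
\]

\subsection{Special values}

\emph{Many colors.} Let $p_i=1/k$ and $k\to\infty$. Then \eqref{eq:alpha} gives $k(1-\alpha_i)\to-\sin(2\omega)/\omega$, and so
\[
\Delta(\theta)\longrightarrow\frac{\theta}{\sin^2\theta}\left(\frac{\sin2\theta}{\theta}-\frac{\sin2\omega}{\omega}\right).
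\]
For $\kappa'=6$ we have $\omega=2\pi/3$ and $\theta(-x)=\frac\pi3\sqrt{12x+1}$. The limiting equation is then
\[
\frac{\sqrt{36x+3}}4+\sin\Big(\frac{2\pi}3\sqrt{12x+1}\Big)=0,
\]
which is the equation of \cite{NQSZ} for the backbone exponent of percolation. This agrees with the flow picture, since a uniform $\Z/k\Z$-valued flow with $k$ large is unlikely to vanish on a given edge unless that edge is a bridge.

\medskip
\emph{The three-state Potts model.} Let $\kappa'=24/5$, $k=3$ and $p_i=1/3$. Then $\omega=5\pi/6$ and $\alpha_i=4/5$. With $\psi=\theta/5$, the equation $3\cot(4\psi)=\cot(5\psi)$ becomes
\[
\sin(9\psi)+2\sin\psi=0.
\]
Put $c=2\cos(2\psi)$, so that $\sin(9\psi)/\sin\psi=c^4+c^3-3c^2-2c+1$. The equation is then
\[
(c-1)(c^3+2c^2-c-3)=0.
\]
The root $c=1$ corresponds to $\theta=\omega$. The cubic has discriminant $-31$, so it has a single real root $c=1.14789\ldots$, which corresponds to $\theta_*$. Therefore
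\[
x=15\,\frac{\psi_*^2}{\pi^2}-\frac1{60},\qquad \psi_*=\frac12\arccos\frac c2 ,
\]
which is the value in Statement~\ref{st:potts}.

To see that $x$ is transcendental, we use the Gelfond--Schneider theorem as in \cite{NQSZ}. The cubic has no rational root, so it is irreducible and $c$ has non-real conjugates. The algebraic number $e^{2i\psi_*}$ is therefore not a root of unity, and $2\psi_*/\pi$ is irrational. If $2\psi_*/\pi$ were algebraic, then $e^{2i\psi_*}=(-1)^{2\psi_*/\pi}$ would be transcendental. So $\psi_*/\pi$ is transcendental, and so is $x$.

\subsection{Back to lattice models}

Let $q\in[1,4)$ and let $\kappa'\in(4,6]$ satisfy $q=4\cos^2(4\pi/\kappa')$. Consider critical FK$_q$ percolation with free boundary conditions on lattice approximations of $\D$ with mesh $\delta$, and color its clusters independently according to $(p_i)$. As before, $E_\delta(\eps)$ is the event that no monochromatic circuit surrounds $\eps\D$.

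\begin{coro}\label{cor:lattice}
Assume that the FK$_q$ loops converge to the nested $\CLE_{\kappa'}$, in the sense of \cite{KL}. Then there are $c_1,c_2>0$ such that for all $\eps\in(0,1/2)$,
\[
c_1\eps^x\le\liminf_{\delta\to0}\p[E_\delta(\eps)]\le\limsup_{\delta\to0}\p[E_\delta(\eps)]\le c_2\eps^x .
\]
\end{coro}

\begin{proof}
Fix a color $i$ and merge all the other colors into one. Under our assumption, K\"ohler-Schindler and Lehmkuehler \cite[Section 4]{KL} show that the outer boundaries of the lattice clusters of color $i$ converge as loops, jointly with the colored FK loops, to those of the continuum spin clusters. The limiting boundaries are functions of the colored CLE. The convergence therefore holds jointly for all $k$ colors, and we can work in a coupling where it is almost sure.

A monochromatic circuit surrounds $\eps\D$ exactly when the outer boundary of some monochromatic cluster does. So for small $\delta$, the event $E_\delta(\eps)$ holds on $\CA_{\eps/2}$ and fails outside $\CA_{2\eps}$. We conclude by Theorem~\ref{thm:exp}.
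\end{proof}

For $q=k=3$ and $p_i=1/3$, the colored model is the three-state Potts model by the Edwards--Sokal coupling, and Corollary~\ref{cor:lattice} is Statement~\ref{st:potts}.

\end{document}
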